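\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Simple non-holonomic $\mathcal D$-modules at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

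\subjclass[2020]{Primary: 32C38, 16S32; Secondary: 37F75, 13N10, 35A27.}
\keywords{characteristic foliation, involutive variety, simple $\mathcal D$-module, microdifferential operator.}

\begin{abstract}
We prove that the ring of germs of holomorphic differential operators in $n$ variables has simple modules of every dimension from $n$ to $2n-1$. The same holds for differential operators with formal power series coefficients and for germs of microdifferential operators. In particular, for $n\ge 2$, finite length does not imply holonomicity over any of these rings. We give an explicit example of order two, and we establish a local version of the Bernstein--Lunts theorem on generic operators.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Germs of characteristic varieties}
Let $\cO=\C\{x_1,\ldots,x_n\}$, let $\hO=\C[[x_1,\ldots,x_n]]$, and let $\fm$ be the maximal ideal of $\hO$. The principal symbol of a differential operator of order $k\geq 1$ with coefficients in $\hO$ is an element $\sigma$ of $R=\hO[\xi_1,\ldots,\xi_n]$, homogeneous of degree $k$ in $\xi$. We expand it as
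\begin{equation}\label{E:exp}
\sigma=\sigma_m+\sigma_{m+1}+\cdots ,\qquad \sigma_i\in S_{i,k},
\end{equation}
where $S_{i,k}$ is the space of polynomials which are homogeneous of degree $i$ in $x$ and of degree $k$ in $\xi$.

An ideal of $R$ is {\bf involutive} if it is closed under the Poisson bracket. The first examples are the ideal $(\xi)$ of the zero section and the ideal $(x)$ of the fiber over the origin. We call $\sigma$ {\bf quasi-minimal} if it generates a prime ideal, and every involutive prime ideal which is homogeneous in $\xi$ and properly contains $(\sigma)$ equals $(x)$ or $(\xi)$.

For polynomial symbols the analogous condition concerns algebraic subvarieties, and it holds when the bicharacteristics are transcendental enough. Here transcendental subvarieties, and even divergent ones, have to be excluded as well.

\begin{THM}\label{T:germ}
Let $n\ge 3$ and $m,k\ge 2$. If $(\sigma_m,\sigma_{m+1})\in S_{m,k}\times S_{m+1,k}$ is very generic, then the symbol \eqref{E:exp} is quasi-minimal, whatever its remaining terms are.
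\end{THM}

As usual, very generic means outside a countable union of proper closed subvarieties. Our reason for proving Theorem \ref{T:germ} comes from the theory of $\mathcal D$-modules.

\subsection{Simple modules}
The characteristic variety of a simple module over the Weyl algebra $A_n$ has dimension at least $n$, and the module is {\bf holonomic} when equality holds. In the 1970s simple modules were expected to be holonomic, see \cite[Chapter 1, \S 9]{Bj} and the survey \cite{Be}. Stafford \cite{St} disproved this by exhibiting operators which generate maximal one-sided ideals. Bernstein and Lunts \cite{BL} for $n=2$, and Lunts \cite{Lu} for all $n\geq 2$, showed that a very generic element of $A_n$ of degree at least four has this property. Bernstein and Lunts also conjectured that the characteristic variety of a very generic polynomial vector field is quasi-minimal in the algebraic sense, and proved it for $n=2$. The conjecture was settled by Coutinho \cite{Co} for $n=3$ and by Pereira \cite{Pe} in general.

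These results are global. If the symbol of an operator does not vanish identically over a point, then the Cauchy--Kovalevskaya theorem provides holomorphic solutions there, and each of them gives a holonomic quotient of the stalk. At the zeros of a generic vector field the separatrices play the same role.

The analytic theory of linear differential equations is written over three other rings: the ring $\cD=\cO[\partial_1,\ldots,\partial_n]$, its formal version $\hD=\hO[\partial_1,\ldots,\partial_n]$, and the ring $\cE$ of germs of microdifferential operators of finite order at a non-zero covector of $\C^n$, see \cite{SKK,Bj,Sc}. The {\bf dimension} of a finitely generated module over any of them is the dimension of its characteristic variety. So the original question has a local form, for which we have found no answer in the literature.

\begin{problem}
Is every simple module over $\cD$, $\hD$ or $\cE$ holonomic?
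\end{problem}

The answer is negative as soon as $n\ge 2$, and every conceivable dimension occurs.

\begin{THM}\label{T:main}
Over each of the rings $\cD$, $\hD$ and $\cE$, the dimensions of the simple left modules are exactly the integers $n,n+1,\ldots,2n-1$.
\end{THM}

For $\cD$ and $\hD$ this follows from a local counterpart of the theorem of Bernstein and Lunts.

\begin{THM}\label{T:generic}
Let $n\ge 2$ and $m>k\ge 2$. Let $Q\in\hD$ be an operator of order $k$ with all its coefficients in $\fm^m$, and suppose that the terms $(\sigma_m,\sigma_{m+1})$ of its symbol are very generic. Then $1+Q$ generates a maximal left ideal of $\hD$. If $Q\in\cD$, it also generates a maximal left ideal of $\cD$.
\end{THM}

Thus a non-zero solution of $u+Qu=0$, in any $\cD$-module whatsoever, satisfies no linear equation with coefficients holomorphic at the origin other than the consequences of this one. In contrast with the global theory, the statement is false for $k=1$, see Remark \ref{R:sharp}.

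In two variables there is also an explicit example, in the spirit of Stafford's.

\begin{THM}\label{T:explicit}
For every field $K$ of characteristic zero, the operator
\[
P=(3x\partial_x+2y\partial_y)(2x\partial_x+3y\partial_y)+y^3\partial_x^2+x^3\partial_y^2+1
\]
generates a maximal left ideal of $K[[x,y]][\partial_x,\partial_y]$.
\end{THM}

It yields simple non-holonomic modules in any number $n\ge2$ of variables over any such $K$. Our modules of dimension $2n-1$ for $n\ge 3$ are not explicit.

\subsection{Symbols of higher order}
Blowing up the origin relates Theorem \ref{T:germ} to a global problem on $\PP^{n-1}$. We solve it by extending the results of \cite{Pe} from vector fields to symbols of any order. We write $\PP(T^*X)$ for the variety of lines in $T^*X$, and we identify $\PP(T^*\PP^N)$ with the incidence divisor in $\PP^N\times\PP^N$.

\begin{THM}\label{T:proj}
Let $k\geq 2$, and let $V$ be one of the following:
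\begin{enumerate}
\item[(a)] a very generic hypersurface of bidegree $(m,k)$ in $\PP(T^*\PP^N)$, where $N,m\ge 2$;
\item[(b)] the hypersurface of $\PP(T^*X)$ defined by a very generic section of $\mathrm{Sym}^kTX\otimes\mathcal L^{\otimes j}$, where $X$ is a smooth projective variety of dimension at least two, $\mathcal L$ is ample and $j\gg0$.
\end{enumerate}
Then no proper subvariety of $V$ of positive dimension is invariant by the characteristic foliation.
\end{THM}

The proof uses Pereira's theorem as its starting point. Its other ingredients, Bott's vanishing theorem and the irreducibility of a variety parametrizing singular points, are the usual ones in theorems of Jouanolou type, see \cite{CP}. Foliations of $\PP^N\times\PP^N$ defined by bihomogeneous hamiltonians were used by Coutinho \cite{Co}. The idea of deducing simplicity from the absence of involutive subvarieties is due to Bernstein and Lunts.

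\section{Involutive ideals and maximal left ideals}

\subsection{Notation and tools}\label{SS:tools}
For $f\in R$ we write
\[
v_f=\{f,\cdot\}=\sum_i\bigl(\partial_{\xi_i}f\,\partial_{x_i}-\partial_{x_i}f\,\partial_{\xi_i}\bigr),
\]
and we set $\theta=\sum x_i\xi_i$. Unless stated otherwise, homogeneous means homogeneous in $\xi$. We filter $\hD$ by the order, so that $\gr\hD=R$, and we denote by $F_lN$ the induced filtration of a quotient $N$ of $\hD$. We use three classical facts.
\begin{enumerate}
\item If $I\subset\hD$ is a left ideal, then the minimal primes of $\gr I$ are homogeneous and involutive \cite{Ga}.
\item The Jacobian matrix of a homogeneous prime $\fp\subset R$ has rank modulo $\fp$ equal to the height of $\fp$ \cite[\S 30]{Ma}. Hence the height is at most $n$ when $\fp$ is involutive.
\item A derivation of a noetherian $\Q$-algebra which preserves an ideal also preserves its minimal primes. A derivation of a noetherian domain containing $\Q$ preserves its integral closure. A vector field on a variety preserves its singular locus. See \cite{Se1,Se2}.
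\end{enumerate}
Since $\hD\otimes_{\cD}M=\hO\otimes_{\cO}M$ and $\hO$ is faithfully flat over $\cO$, a $\cD$-module $M$ is simple whenever $\hD\otimes_\cD M$ is. So we may work with formal coefficients.

\subsection{A criterion for maximality}
Let $\delta=\hD/\hD\fm=\C[\partial_1,\ldots,\partial_n]$ be the simple module supported at the origin. The next lemma is valid over any field of characteristic zero.

\begin{lemma}\label{L:crit}
Let $n\ge2$. If the symbol $\sigma$ of $P\in\hD$ is quasi-minimal, and $P$ acts injectively on $\hO$ and on $\delta$, then $\hD P$ is a maximal left ideal.
\end{lemma}

\begin{proof}
Otherwise there is a maximal left ideal $I\supsetneq\hD P$. The class of $1$ in $N=\hD/I$ is killed by $P$, so it suffices to show that $N$ is isomorphic to $\delta$ or to $\hO$.

As $\gr I\supsetneq(\sigma)$, the minimal primes of $\gr I$ are among $(x)$ and $(\xi)$. Hence $(x)^a(\xi)^a\subset\gr I$ for some $a$. Every element of $N$ is therefore carried by a power of $\fm$ into the finitely generated $\hO$-module $N_0=F_aN$.

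If $\fm$ kills a non-zero element of $N$, then $N\simeq\delta$. Suppose it does not. The $\hO$-torsion of $N$ is a $\hD$-submodule. If it were all of $N$, some $f\neq0$ would kill $N_0$, and hence $N$. This is impossible, because the annihilator of $N$ in $\hO$ is a proper ideal stable under every $\partial_i$. So $N$ is torsion free. Since $n\ge 2$, it agrees with $N_0$ at all primes of height one, and is thus contained in the double dual of $N_0$. A $\hD$-module which is finitely generated over $\hO$ is a direct sum of copies of $\hO$. Hence $N\simeq\hO$.
\end{proof}

Give $x_i$ weight $1$ and $\partial_i$ weight $-1$. Every non-zero element of $\hO$ or of $\delta$ has a component of lowest weight. An operator is injective on these modules as soon as its own component of lowest weight is.

\section{Warm-up: Proof of Theorem \ref{T:explicit}}

In this section and the next $n=2$, and the coordinates are $x,y,\xi,\eta$.

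\subsection{Involutive ideals and separatrices}
A {\bf separatrix} of $\sigma$ is a non-constant formal arc $(x(t),y(t))$ through the origin, defined over a finite extension of the ground field, such that $\sigma(x,y;y',-x')=0$.

\begin{lemma}\label{L:sep}
An irreducible symbol without separatrices is quasi-minimal.
\end{lemma}

\begin{proof}
Let $\fp\supsetneq(\sigma)$ be a homogeneous involutive prime. It has height two. If $\fp\cap\hO=0$ then $\fp=(\xi,\eta)$, and if $\fp\cap\hO=\fm$ then $\fp=(x,y)$. Otherwise $\fp\cap\hO=(f)$ with $f$ irreducible. Let $\kappa=\Frac(\hO/f)$. The image of $\fp$ generates in $\kappa[\xi,\eta]$ the ideal of an irreducible binary form $g$. This ideal is stable under $v_f=-f_x\partial_\xi-f_y\partial_\eta$, which lowers degrees. So $v_fg=0$, and $g$ is proportional to $f_y\xi-f_x\eta$. Therefore $\sigma(x,y;f_x,f_y)\in(f)$, and a parametrization of $\{f=0\}$ is a separatrix.
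\end{proof}

\subsection{Conclusion of the proof}
The symbol of the operator $P$ of Theorem \ref{T:explicit} is
\[
\sigma=(6x^2+y^3)\xi^2+13xy\,\xi\eta+(6y^2+x^3)\eta^2 .
\]
Its coefficients are coprime. Its discriminant restricts to $-24x^5$ on $y=0$, and so is not a square. Hence $\sigma$ is irreducible. A separatrix would satisfy
\begin{equation}\label{E:web}
(3xy'-2yx')(2xy'-3yx')+y^3y'^2+x^3x'^2=0 .
\end{equation}
Neither axis is a solution, so $a=\ord x$ and $b=\ord y$ are finite. The equation is symmetric in $x$ and $y$, so we may assume $a\le b$. The last two terms have orders $5b-2$ and $5a-2$. The first has order $2a+2b-2$ if $2b\ne3a$, and larger order if $2b=3a$. If $2b<3a$, the first term has strictly smaller order than the other two. If $2b\ge3a$, the third term has. Thus \eqref{E:web} has no solution, and $\sigma$ is quasi-minimal by Lemma \ref{L:sep}.

The component of lowest weight of $P$ is $(3x\partial_x+2y\partial_y)(2x\partial_x+3y\partial_y)+1$. It multiplies both $x^iy^j\in\hO$ and $\partial_x^{i-1}\partial_y^{j-1}\in\delta$ by the positive integer $(3i+2j)(2i+3j)+1$. Lemma \ref{L:crit} concludes the proof. \qed

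\subsection{What changes for generic symbols}
By the Camacho--Sad theorem \cite{CS}, a vector field in the plane always has a separatrix, so order two is needed above. Equation \eqref{E:web} defines a foliation on a singular double cover of the plane, and it is known from Camacho's work \cite{Ca} that foliations on singular surfaces may have no separatrix. Our verification is an instance of the Newton polygon method for differential equations, see \cite{Cn}.

The example rests on the cancellation at $2b=3a$, which a perturbation of the leading coefficients destroys. A generic symbol in two variables does have separatrices, by the theorem of Briot and Bouquet. In the next section we show directly that there are nevertheless no holonomic quotients. For $n\ge3$ the difficulty is different: the homogeneous symbol $\sigma_m$ is not quasi-minimal, because the ideal $(\sigma_m,\theta)$ is involutive. This is why Theorem \ref{T:germ} involves $\sigma_{m+1}$.

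\section{Proof of Theorem \ref{T:generic} in dimension two}\label{S:two}

\subsection{Homogeneous solutions of the eikonal equation}
We assume that $\sigma_m$ is irreducible and satisfies the following condition.
\begin{itemize}
\item[$(*)$] In every system of linear coordinates such that $\sigma_m(1,0;0,1)=0$, the values of $\partial_y\sigma_m$ and $\partial_\xi\sigma_m$ at $(1,0;0,1)$ are linearly independent over $\Q$.
\end{itemize}
At such a point $v_{\sigma_m}$ is a linear combination of $x\partial_x+y\partial_y$ and $\xi\partial_\xi+\eta\partial_\eta$, with coefficients $\partial_\xi\sigma_m$ and $-\partial_y\sigma_m$. So their ratio depends only on the line $\{y=0\}$. For a given line and a given relation over $\Q$, the failure of $(*)$ imposes two independent linear conditions on $\sigma_m$. Lines depend on one parameter, and hence a very generic $\sigma_m$ satisfies $(*)$.

\begin{lemma}\label{L:eik}
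If $\psi\ne0$ is an algebraic function of $(x,y)$, homogeneous of rational degree $-\rho<0$, then $\sigma_m(x,y;\psi_x,\psi_y)$ is not constant.
\end{lemma}

\begin{proof}
Some branch of $\psi$ has a pole along a line through the origin. Otherwise the elementary symmetric functions of its branches would be polynomials of negative degree. Choose linear coordinates in which this line is $\{y=0\}$, and write $\psi=x^{-\rho}f(w)$ with $w=y/x$. Then $f$ is a Puiseux series of order $-q<0$.

Suppose that $\sigma_m(x,y;\psi_x,\psi_y)$ is a constant $c$. Setting $x=1$ and dividing by $f'^k$ gives
\[
\sigma_m(1,w;\zeta,1)=c\,f'^{-k},\qquad \text{where}\quad \zeta=-\rho f/f'-w=(\rho/q-1)w+\cdots .
\]
The right-hand side has order greater than one in $w$. Hence both $\sigma_m$ and $\partial_y\sigma_m+(\rho/q-1)\partial_\xi\sigma_m$ vanish at $(1,0;0,1)$, contrary to $(*)$.
\end{proof}

Let now $P=1+Q$, and suppose that $I\supsetneq\hD P$ is a maximal left ideal. We reach a contradiction by proving that $P$ is injective on $N=\hD/I$. This is clear if $N\simeq\delta$, since $Q$ has weight at least $m-k>0$. Two cases remain. In both we use that the symbol $\sigma$ is prime, its initial form $\sigma_m$ being irreducible.

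\subsection{Torsion free quotients}
Suppose that $N$ has no $\hO$-torsion. The minimal primes of $\gr I$ have height two, so $N\otimes\Frac\hO$ has finite dimension. Let $\Bbbk$ be an algebraic closure of $\C(w)$, and embed $\hO$ in $\Bbbk((x))$ by $y=wx$. With $\Theta=x\partial_x+y\partial_y$ we have
\[
\partial_x=x^{-1}(\Theta-w\partial_w),\qquad \partial_y=x^{-1}\partial_w .
\]
Apply the Levelt--Turrittin theorem \cite{Le} to the $\Bbbk$-linear operator $\Theta$. For a suitable $e$ it gives a finite decomposition
\[
N\subset N\otimes_{\hO}\Bbbk((x^{1/e}))=\bigoplus_a\Bbbk((x^{1/e}))\otimes_\Bbbk U_a,\qquad U_a=\bigcup_j\ker(\Theta-a)^j .
\]
Here each $a$ has the form $\Theta(\varphi)+\lambda$, with $\varphi\in x^{-1/e}\Bbbk[x^{-1/e}]$ and $\lambda\in\Bbbk$. The commutator $[\Theta-a,\partial_w-\varphi_w]=\lambda_w$ lies in $\Bbbk$ and commutes with $\Theta-a$. So $\partial_w-\varphi_w$ preserves $U_a$. Therefore the lattice $\Lambda=\Bbbk[[x^{1/e}]]\otimes U_a$ is stable under $\Theta-\Theta(\varphi)$ and $\partial_w-\varphi_w$, and each summand is a $\hD$-module. We check that $P$ is injective on each summand, using the filtration by the lattices $x^i\Lambda$.

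If $\varphi=0$ then $Q(x^i\Lambda)\subset x^{i+m-k}\Lambda$, and $P$ is injective. Otherwise let $\psi=x^{-\rho}f(w)$ be the most polar term of $\varphi$. The operators $\partial_x$ and $\partial_y$ shift the filtration by $-(1+\rho)$, and they act on the graded space as multiplication by $\psi_x$ and $\psi_y$. Hence $Q$ shifts it by $m-k(1+\rho)$ and acts on the graded space as multiplication by $\sigma_m(x,y;\psi_x,\psi_y)$. By Lemma \ref{L:eik} this function is neither $0$ nor $-1$. Whatever the sign of $m-k(1+\rho)$, the leading part of $1+Q$ is thus injective, and so is $P$.

\subsection{Quotients supported on a curve}
Suppose that $N$ has torsion and is not isomorphic to $\delta$. Then $N$ has an associated prime $\fq=(g)$ of height one. By simplicity every element of $N$ is killed by a power of $g$, and $N$ embeds in $N_\fq$.

Choose linear coordinates in which the curve $\{g=0\}$ is $y=\gamma(x)$, with $\ord\gamma>1$. Let $\kappa=\C((x^{1/e}))$ be its field of functions, and put $z=y-\gamma(x)$. The completion $\kappa[[z]]$ of $\hO_\fq$ acts on $N_\fq$, and so do the commuting derivations $\partial_z=\partial_y$ and $\partial=\partial_x+\gamma'\partial_y$. Since $z$ is locally nilpotent, Kashiwara's lemma gives
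\[
N_\fq=\bigoplus_{j\ge0}\partial_z^jE,\qquad E=\ker z .
\]
The $\kappa[\partial]$-module $E$ is generated by the finitely many components of the class of $1$. As $\gr N$ is a quotient of $R/(\sigma,g^b)$ for some $b$, the dimension of $(F_lN)_\fq$ over $\kappa$ grows at most linearly with $l$. A free $\kappa[\partial]$-submodule of $E$ would make it grow quadratically. So $E$ has finite dimension over $\kappa$.

After increasing $e$, the Levelt--Turrittin theorem provides a filtration of $E$ with quotients of rank one. It is therefore enough to prove that $P$ is injective on $\bigoplus\partial_z^jE$ when $E=\kappa\varepsilon$ and $\partial\varepsilon=a\varepsilon$. If $\ord a\ge-1$, put $\rho=0$. Otherwise write $a=a_0x^{-1-\rho}+\cdots$ with $a_0\neq 0$ and $\rho>0$.

Assign to $x^i\partial_z^j\varepsilon$ the degree $i-(1+\rho)j$. Every non-zero element has a component of lowest degree. The operators $x$ and $y=z+\gamma$ raise degrees by at least $1$, while $\partial_y$ and $\partial_x=\partial-\gamma'\partial_z$ lower them by at most $1+\rho$. If $\rho=0$, then $Q$ raises degrees and $P$ is injective.

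If $\rho>0$, then $y$ raises degrees by more than $1$. So the component of $Q$ of the lowest possible degree, $m-k(1+\rho)$, is multiplication by
\[
\sigma_m(x,0;a_0x^{-1-\rho},\partial_z)\in\C[x^{\pm1/e}][\partial_z].
\]
This polynomial does depend on $\partial_z$. If it did not, $\sigma_m(1,0;\xi,\eta)$ would be a multiple of $\xi^k$, and since $k\ge2$ both $\sigma_m$ and $\partial_\xi\sigma_m$ would vanish at $(1,0;0,1)$, contrary to $(*)$. Hence the component of lowest degree of $1+Q$ is multiplication by a non-zero element of a domain, and $P$ is injective. \qed

\section{From vector fields to symbols of higher order}

\subsection{Characteristic foliations}
Let $Y$ be a contact manifold of dimension $2r+1\ge3$, with contact distribution $\cC$ and $L=TY/\cC$. In Darboux coordinates, $\cC$ is the kernel of
\begin{equation}\label{E:alpha}
\alpha=dz+\tfrac12\sum_{i=1}^r(u_idw_i-w_idu_i).
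\end{equation}
A function $s$ determines a unique contact vector field $\chi_s$ with $\alpha(\chi_s)=s$, namely
\begin{multline}\label{E:chi}
\chi_s=\sum(\tfrac12u_is_z-s_{w_i})\partial_{u_i}+\sum(\tfrac12w_is_z+s_{u_i})\partial_{w_i}\\
+\Bigl(s-\tfrac12\sum(u_is_{u_i}+w_is_{w_i})\Bigr)\partial_z .
\end{multline}
It is tangent to $\{s=0\}$. If $s$ is a section of a line bundle $\cA$ with smooth zero divisor $V$, these local fields define a section $\chi$ of $TV\otimes\cA\otimes L^{-1}$. This is the {\bf characteristic foliation} of $V$. Its singularities are the points $p$ where $T_pV=\cC_p$.

Center the coordinates at such a point, and write $s=cz+h(u,w)+\cdots$, where $c\neq 0$, the form $h$ is quadratic, and the omitted terms lie in the ideal $(z^2,zu,zw)+(u,w)^3$. By \eqref{E:chi}, the linear part of $\chi_s$ acts on $T_pY/\cC_p$ by $c$, and on $\cC_p$ by $\frac c2+B$, where $B\in\mathfrak{sp}(\cC_p)$ is the hamiltonian field of $h$. The eigenvalues on $\cC_p$ thus have the form $c(\frac12\pm\lambda_i)$. We call $p$ {\bf non-resonant} if $1,\lambda_1,\ldots,\lambda_r$ are linearly independent over $\Q$.

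In that case the germ $\chi_s|_V$ is formally linearizable, by the Poincar\'e--Dulac theorem. The $2r$ axes of the linearizing coordinates will be called the {\bf separatrices} at $p$.

\begin{lemma}\label{L:axis}
An irreducible invariant subvariety of positive dimension passing through a non-resonant singularity contains one of its separatrices.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of the subvariety in formal linearizing coordinates $t_1,\ldots,t_{2r}$. It is closed and stable under a diagonal vector field, so it contains the eigencomponents of its elements. By non-resonance, no other monomial has the same eigenvalue as $t_i^a$. Hence, if $J$ does not vanish on the $i$-th axis, it contains a power of $t_i$. This cannot happen for every $i$.
\end{proof}

\begin{lemma}\label{L:bott}
Suppose that $Y$ is projective and $H^1(Y,\cA\otimes L^{-1})=H^2(Y,L^{-1})=0$. Then every non-empty closed invariant subset of $V$ contains a singularity.
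\end{lemma}

\begin{proof}
This is Bott's argument. Let $\mathcal K=(\cA\otimes L^{-1})|_V$. The hypothesis gives $H^1(V,\mathcal K)=0$. Let $W$ be a minimal non-empty closed invariant subset. It is irreducible and smooth. Suppose that $\chi$ has no zero on $W$. Then $q=\dim W\ge1$, and contraction with $\chi$ gives an exact sequence
\[
0\to N^*\to\Omega^1_W\to\mathcal K|_W\to0
\]
with $N^*$ locally free of rank $q-1$. The class in $H^1(V,\Omega^1_V)$ of an ample line bundle maps to zero in $H^1(V,\mathcal K)$. So its restriction to $W$ comes from $H^1(W,N^*)$, and the $q$-th power of this restriction vanishes. This contradicts ampleness.
\end{proof}

\subsection{One dense separatrix is enough}

\begin{prop}\label{P:one}
Keep the hypotheses of Lemma \ref{L:bott}, and let $S\subset H^0(Y,\cA)$ be a linear subspace which generates the $2$-jets of $\cA$ at every point. Suppose that the divisor of some $s_0\in S$ has a smooth point which is a non-resonant singularity of its characteristic foliation, and that one of the separatrices at this point has Zariski closure of dimension $2r$. Then the divisor $V$ of a very generic $s\in S$ is smooth and irreducible, and has no proper invariant subvariety of positive dimension.
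\end{prop}

\begin{proof}
The first assertion is Bertini's theorem. Let $\Sigma$ be the variety of triples $(s,p,\ell)$ such that $s(p)=0$, the differential $ds(p)$ has kernel $\cC_p$, and $\ell\subset\cC_p$ is an eigenline of $D\chi_s(p)$. For fixed $(p,\ell)$ these are $1+2r+(2r-1)=4r$ linear conditions on $s$, together with the open condition $ds(p)\ne0$. The linear conditions are independent, because $S$ generates $2$-jets and $\mathfrak{sp}(\cC_p)\cdot\ell=\cC_p$. So $\Sigma$ is open in a vector bundle over $\PP(\cC)$, which has dimension $4r$. Thus $\Sigma$ is irreducible and $\dim\Sigma=\dim S$.

The hypothesis provides a non-resonant triple $\tau_0=(s_0,p_0,\ell_0)$. Each linear relation over $\Q$ among $1,\lambda_1,\ldots,\lambda_r$, taken up to order and signs, is a closed condition on $\Sigma$. Hence a very generic triple is non-resonant.

Choose an affine neighborhood $U\subset\C^M$ of $p_0$, with \'etale coordinates and trivializations of $L$ and $\cA$. The field $\chi_s$ is then regular on $U$ and linear in $s$. On a neighborhood $\Sigma_0$ of $\tau_0$ choose a generator $\gamma_1$ of $\ell$ depending regularly on the triple, and let $\mu$ be its eigenvalue. The separatrix tangent to $\ell$ is a solution $\gamma(t)=p+\sum_{i\ge1}\gamma_it^i$ of
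\[
\mu t\gamma'(t)=\chi_s(\gamma(t)).
\]
For $i\ge 2$ this equation expresses $(i\mu-D\chi_s(p))\gamma_i$ as a polynomial in $\gamma_1,\ldots,\gamma_{i-1}$ and in the Taylor coefficients of $\chi_s$. At a non-resonant triple the matrix $i\mu-D\chi_s(p)$ is invertible. So each $\gamma_i$ is a rational function on $\Sigma_0$, regular at all non-resonant triples.

Let $h_j(\tau)$ be the rank of the map $f\mapsto f\circ\gamma$ on the polynomials of degree at most $j$ on $\C^M$. As $j\to\infty$ it grows like $j^q$, where $q$ is the dimension of the Zariski closure of $\gamma$. A minor which is non-zero at $\tau_0$ is non-zero on a dense open subset of $\Sigma_0$. Hence a very generic $\tau$ satisfies $h_j(\tau)\ge h_j(\tau_0)$ for all $j$, and its separatrix has Zariski closure of dimension $2r$.

The triples we have discarded lie in countably many subvarieties of dimension less than $\dim S$, so none of them lies over a very generic $s$. For such $s$ all the singularities of $V$ are non-resonant, and all their separatrices are Zariski dense in $V$. Lemmas \ref{L:bott} and \ref{L:axis} conclude the proof.
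\end{proof}

\subsection{Proof of Theorem \ref{T:proj}}
The section $s_0$ is supplied by the following result.

\begin{thm}[{Pereira \cite[Theorems 1 and 2]{Pe}}]\label{T:Pe}
Let $N\geq 2$. Let $\zeta$ be a very generic polynomial vector field of degree two on $X=\C^N$, or a very generic section of $TX\otimes\mathcal L^{\otimes j}$, with $X$ smooth and projective of dimension $N$, $\mathcal L$ ample and $j\gg0$. Let $V_\zeta\subset\PP(T^*X)$ be the hypersurface defined by the symbol of $\zeta$. Then every proper irreducible subvariety of $V_\zeta$ invariant by the characteristic foliation is contained in a fiber over $X$.
\end{thm}

Such a $\zeta$ has a zero whose eigenvalues $\nu_1,\ldots,\nu_N$ are linearly independent over $\Q$, see \cite[\S\S 7--8]{Pe}. Take coordinates in which its linear part is $\sum\nu_ix_i\partial_{x_i}$, and let $p_0$ be the point $[dx_N]$ over this zero. Near $p_0$ the equation of $V_\zeta$ has linear part $\nu_Nx_N$. The eigenvalues of the characteristic foliation are $\nu_i$ and $\nu_N-\nu_i$ for $i<N$, the latter in the directions of the fiber. So $\lambda_i=\nu_i/\nu_N-\frac12$, and $p_0$ is non-resonant. The separatrix with eigenvalue $\nu_1$ is not contained in a fiber. Its Zariski closure is irreducible and invariant, and hence equals $V_\zeta$ by Theorem \ref{T:Pe}. These properties persist if we multiply the equation of $V_\zeta$ by a section which does not vanish at $p_0$.

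In case (a) we have $L=\cO(1,1)$ and $\cA=\cO(m,k)$. The polynomials of bidegree $(m,k)$ generate $2$-jets since $m,k\ge2$. As $Y$ is Fano, the cohomology groups in Lemma \ref{L:bott} vanish by Kodaira's theorem. The symbol of a quadratic vector field on $\C^N$ homogenizes to a polynomial of bidegree $(2,1)$. We obtain $s_0$ by multiplying it by a polynomial of bidegree $(m-2,k-1)$ not vanishing at $p_0$.

In case (b) we have $L=\cO(1)$ and $\cA=L^{\otimes k}\otimes\mathcal L^{\otimes j}$. Fix $j_0$ such that Theorem \ref{T:Pe} applies and $L\otimes\mathcal L^{\otimes j_0}$ is very ample. For $j\gg0$ the bundle $\cA$ is the tensor product of $L\otimes\mathcal L^{\otimes j_0}$ and another very ample bundle. So its sections generate $2$-jets, and $s_0$ is obtained as before. All the direct images of $L^{-1}$ on $X$ vanish, and $H^1(X,\mathrm{Sym}^{k-1}TX\otimes\mathcal L^{\otimes j})=0$ for $j\gg0$.

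In both cases Proposition \ref{P:one} applies. \qed

\medskip

The same argument gives the following statement, which is essentially contained in \cite{Lu} and which we will need for $\cE$.

\begin{prop}\label{P:Lunts}
Let $F$ be a very generic form of degree five on a symplectic vector space of dimension $2r+2\ge4$. Then the hamiltonian field of $F$ leaves invariant no proper subvariety of positive dimension of the smooth hypersurface $\{F=0\}\subset\PP^{2r+1}$.
\end{prop}

\begin{proof}
The hamiltonian field induces the characteristic foliation for the contact form $\sum_{i=0}^r(u_idw_i-w_idu_i)$. Here $L=\cO(2)$ and $\cA=\cO(5)$. On the chart $u_0=1$ set
\[
x_i=u_i,\qquad p_i=2w_i \quad (1\le i\le r),\qquad x_{r+1}=w_0+\sum_{i=1}^ru_iw_i .
\]
The contact form becomes $dx_{r+1}-\sum p_idx_i$, so this chart is also a chart of $\PP(T^*\C^{r+1})$. For a quadratic field $\zeta=\sum a_i\partial_{x_i}$, the equation $a_{r+1}-\sum p_ia_i$ of $V_\zeta$ has degree at most five in $(u,w)$. It provides the section $s_0$ of Proposition \ref{P:one}.
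\end{proof}

\section{From projective hypersurfaces to germs}

In this section $n\ge3$ and $m,k\ge2$. We set
\[
\mathbf P=\PP^{n-1}\times\PP^{n-1},\qquad Y=\{\theta=0\}=\PP(T^*\PP^{n-1}),\qquad V=Y\cap\{\sigma_m=0\},
\]
and $v_0=v_{\sigma_m}$. A subvariety of $\mathbf P$ is called invariant if its bihomogeneous ideal is stable under $v_0$. Since $v_0\theta=(k-m)\sigma_m$, the variety $V$ is invariant. The symplectic reduction of $T^*(\C^n\setminus 0)$ along $\theta=0$ is $T^*\PP^{n-1}$, so $v_0$ induces on $V$ its characteristic foliation. We make two assumptions.
\begin{itemize}
\item[(A)] The polynomial $\sigma_m$ is irreducible. The divisor $V\subset Y$ is smooth and irreducible, and has no proper invariant subvariety of positive dimension.
\item[(B)] There is no $g\in S_{2,1}$ such that $\sigma_{m+1}=v_0g$ on $V$.
\end{itemize}
By (A) the ideal $(\sigma)$ is prime. Suppose that $\fp\supsetneq(\sigma)$ is a homogeneous involutive prime different from $(x)$ and $(\xi)$. We will reach a contradiction in two steps.

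\subsection{The tangent cone}
Let $c$ be the height of $\fp$. Then $2\le c\le n$, so $\fp$ contains neither $(x)$ nor $(\xi)$. Blow up the closed fiber of $\mathrm{Proj}\,R\to\mathrm{Spec}\,\hO$. The exceptional divisor is $\mathbf P$. Let $\mathcal W$ be the strict transform of $\mathrm{Proj}(R/\fp)$, and let $W=\mathcal W\cap\mathbf P$.

\begin{lemma}\label{L:cone}
As a set, $W=V$.
\end{lemma}

\begin{proof}
The set $W$ is non-empty because $\mathcal W$ is proper over $\hO$. It is a Cartier divisor of $\mathcal W$, so it has pure codimension $c$ in $\mathbf P$, and
\[
1\le n-2\le\dim W=2n-2-c\le\dim V .
\]
It is defined by the initial forms in $x$ of the elements of $\fp$. The ideal of these forms contains $\sigma_m$. It is stable under $v_0$, since $\fp$ is stable under $v_\sigma$. So every component $W_1$ of $W$ is invariant. If $W_1\subset Y$, then $W_1=V$ by (A).

Suppose that $W_1\not\subset Y$. Since $Y$ is ample, $W_1\cap Y$ is a non-empty invariant subset of $V$ of dimension $\dim W-1$. By (A) it is finite. This forces $\dim W=1$ and $c=n=3$.

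Pick a point $([\bar x],[\bar\xi])\in W_1\setminus Y$. By curve selection there is a formal arc in $\mathcal W$ centered at this point, whose generic point lies outside $\mathbf P$ and in the locus where the Jacobian matrix of $\fp$ has rank $n$. It gives a zero of $\fp$ of the form
\[
x(t)=t^e(\bar x+O(t)),\qquad\xi(t)=\bar\xi+O(t),\qquad e\ge1 .
\]
Let $T\subset\C((t))^{2n}$ be the kernel of the Jacobian matrix along the arc. It has dimension $n$. Its symplectic orthogonal is spanned by the vectors $v_f$ with $f\in\fp$, and these lie in $T$ because $\fp$ is involutive. So $T$ is lagrangian. It contains $(x',\xi')$ by the chain rule, and $(0,\xi)$ by homogeneity. Hence $\sum\xi_ix_i'=0$. The coefficient of $t^{e-1}$ gives $\theta(\bar x,\bar\xi)=0$, a contradiction.
\end{proof}

\subsection{The first order obstruction}
Let $Z\subset\C^{2n}$ be the irreducible bihomogeneous cone over $V$. A rational function on $Z$ of bidegree $(a,b)$ is a rational section of $\cO_V(a,b)$.

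\begin{lemma}\label{L:coh}
Let $g\in\C(Z)$ be non-zero, of bidegree $(a,b)$.
\begin{enumerate}
\item If $a,b>0$, then $v_0g\ne0$.
\item If $(a,b)=(2,1)$, then $v_0g\ne\sigma_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\dim V\ge2$, no prime divisor of $V$ is invariant. So if $g$ has order $j\ne0$ along a prime divisor, then $v_0g$ has order exactly $j-1$ along it. In case (1) the divisor of $g$ is not zero, and hence $v_0g\neq 0$.

In case (2), the equality $v_0g=\sigma_{m+1}$ would force $g$ to have no poles, that is, $g\in H^0(V,\cO(2,1))$. Consider the Koszul resolution on $\mathbf P$,
\[
0\to\cO(1-m,-k)\to\cO(1,0)\oplus\cO(2-m,1-k)\to\mathcal I_V(2,1)\to0 .
\]
Line bundles on $\mathbf P$ have no $H^1$, and $\cO(1-m,-k)$ can have cohomology only in degree $2n-2\ge4$. So $H^1(\mathbf P,\mathcal I_V(2,1))=0$, and $g$ comes from $S_{2,1}$. This contradicts (B).
\end{proof}

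We now study the order of vanishing of $\theta$ on $\mathcal W$. Let $K=\Frac(R/\fp)$ and
\[
B=(R/\fp)[x_2/x_1,\ldots,x_n/x_1]\subset K .
\]
By Lemma \ref{L:cone}, $Z\cap\{x_1=1\}$ is a component of $\mathrm{Spec}(B/x_1B)$. The local ring of $B$ at its generic point has dimension one. Localizing the integral closure of this local ring at a maximal ideal, we obtain a discrete valuation $\nu$ of $K$, with finite residue extension. We normalize it by $\nu(x_1)=1$.

Then $\nu\ge i$ on $\fm^iR$. For $f\in S_{i,j}$ we have $\nu(f)=i$ if and only if $f$ does not vanish on $Z$. Thus $\C[Z]$ is a graded subring of the graded ring $\gr_\nu K$ of the valuation, and $K_0=\Frac(\gr_\nu K)$ is a finite extension of $\C(Z)$. Let $d$ be its degree.

The derivations $x_1^{1-m}v_\sigma$ and $\sum\xi_i\partial_{\xi_i}$ of $K$ preserve $B$ and $x_1B$. By \S\ref{SS:tools} they preserve the valuation ring and its maximal ideal, so they do not decrease $\nu$. In particular
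\begin{equation}\label{E:val}
\nu(v_\sigma f)\ge\nu(f)+m-1\qquad\text{for all }f\in K .
\end{equation}
So $v_\sigma$ and $\sum\xi_i\partial_{\xi_i}$ induce derivations of $\gr_\nu K$, of degrees $m-1$ and $0$. The grading defines a third derivation. These three are the extensions to $K_0$ of the derivations $v_0$, $\sum\xi_i\partial_{\xi_i}$ and $\sum x_i\partial_{x_i}$ of $\C(Z)$. Any such extension $D$ commutes with the trace, and satisfies $D(\mathrm{Nm}\,f)/\mathrm{Nm}\,f=\mathrm{Tr}(Df/f)$.

Euler's formula gives
\[
v_\sigma\theta=\sum_{i\ge m}(k-i)\sigma_i=(k-m)\sigma-\sigma_{m+1}-2\sigma_{m+2}-\cdots .
\]
By (B), $\sigma_{m+1}$ does not vanish on $Z$, so $\nu(v_\sigma\theta)=m+1$. Therefore $\theta\neq0$ in $K$, and $\nu(\theta)\le2$ by \eqref{E:val}. On the other hand $\nu(\theta)>1$, because $\theta$ vanishes on $Z$. Let $\vartheta$ be the class of $\theta$ in $\gr_\nu K$. It has bidegree $(\nu(\theta),1)$.

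If $\nu(\theta)<2$, then $v_0\vartheta=0$. The norm of $\vartheta$ is then a non-zero element of $\C(Z)$ of bidegree $(d\nu(\theta),d)$ killed by $v_0$. If $\nu(\theta)=2$, then $v_0\vartheta=-\sigma_{m+1}$. The function $g=-\mathrm{Tr}(\vartheta)/d$ then has bidegree $(2,1)$ and satisfies $v_0g=\sigma_{m+1}$. Both conclusions contradict Lemma \ref{L:coh}. We have proved the following.

\begin{prop}\label{P:AB}
Under the assumptions {\rm (A)} and {\rm (B)}, the symbol $\sigma$ is quasi-minimal.
\end{prop}

\section{Proof of Theorems \ref{T:germ} and \ref{T:generic}}\label{S:proofs}

A very generic $\sigma_m$ satisfies (A), by Theorem \ref{T:proj}(a) with $N=n-1$. Let $U$ be the space of restrictions to $V$ of the elements of $S_{2,1}$. Choose $f,f'\in S_{m-1,k-1}$ with $f/f'$ non-constant on $V$. Then $fU\ne f'U$, since multiplication by $f/f'$ has no eigenvector. So the restriction of $S_{m+1,k}$ to $V$ has larger dimension than $U$, and hence than $v_0U$. Thus (B) holds for all $\sigma_{m+1}$ outside a proper linear subspace. The pairs $(\sigma_m,\sigma_{m+1})$ violating (B) form a constructible set, which is therefore not dense. Proposition \ref{P:AB} now gives Theorem \ref{T:germ}.

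Theorem \ref{T:generic} was proved for $n=2$ in Section \ref{S:two}. For $n\ge3$ the symbol of $1+Q$ is quasi-minimal by Theorem \ref{T:germ}. Since $m>k$, the component of lowest weight of $1+Q$ is $1$, so Lemma \ref{L:crit} applies. The assertion about $\cD$ follows by faithful flatness. \qed

\begin{remark}\label{R:sharp}
Both theorems fail for $k=1$. A vector field $\zeta$ with very generic initial form has an isolated zero and a smooth formal invariant curve, as one sees after one blow-up. The conormal variety of this curve is involutive. Moreover, let $J\subset\hO$ be the ideal of the curve, and let $P=\zeta+f$ with $f\in\hO$. Right multiplication by $P$ is well defined on $\hD/\hD J$, and it raises the order by exactly one. So it is not surjective, and $\hD P\subsetneq\hD P+\hD J\subsetneq\hD$.
\end{remark}

\section{Simple modules of every dimension}

\subsection{Minimal germs in contact manifolds}
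A germ $W$ of subvariety of a contact manifold of dimension $2r+1$ is involutive if the cone over it in the symplectization is. In that case $\dim W\ge r$, and $W$ is invariant by $\chi_s$ for every $s$ vanishing on $W$. If $\dim W=r$, then the contact form vanishes on $W$.

\begin{prop}\label{P:micro}
For every $r\ge1$ there is a polynomial $F$ on the contact space $\C^{2r+1}$, vanishing at the origin and irreducible as a germ there, such that $\{F=0\}$ contains no smaller non-empty involutive germ at the origin.
\end{prop}

\begin{proof}
For $r=1$, a polynomial change of coordinates turns \eqref{E:alpha} into $dy-p\,dx$. Take
\[
F=p^4+(xp-2y)(xp-3y)+x^6 .
\]
Its discriminant with respect to $y$ has initial form $p^2(x^2-24p^2)$, which is not a square. So the germ $F$ is irreducible. Consider a non-constant arc through the origin on which $F=0$ and $dy=p\,dx$. If one of $x,y$ vanished identically, then $x,y,p$ would all vanish. So we may normalize orders by $\ord x=1$, and then $\ord y=\mu$ and $\ord p=\mu-1$ for some $\mu>1$. The three terms of $F$ have orders $4\mu-4$, $2\mu$ and $6$, except that the second has larger order when $\mu\in\{2,3\}$. The smallest order is attained only by the first term if $\mu\le2$, only by the second if $2<\mu<3$, and only by the third if $\mu\ge3$. So there is no such arc.

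For $r\ge2$ we use the coordinates of \eqref{E:alpha}, and write $H_f=\sum(f_{u_i}\partial_{w_i}-f_{w_i}\partial_{u_i})$. Let $F_5(u,w)$ be a quintic as in Proposition \ref{P:Lunts}, and let $V=\{F_5=0\}\subset\PP^{2r-1}$. By the dimension count of Section \ref{S:proofs}, there is a sextic $F_6(u,w)$ which is not congruent modulo $F_5$ to $H_{F_5}g$ for any cubic $g$. Put $F=F_5+F_6$. The germ $G=\{F=0\}\subset(\C^{2r},0)$ has an isolated singularity and dimension at least three, so it is normal and irreducible. By \eqref{E:chi},
\[
\chi_F\equiv H_F-\tfrac12F_6\,\partial_z\pmod F .
\]

Let $W\subsetneq G\times(\C,0)$ be an irreducible involutive germ, so that $2\le r\le\dim W\le2r-1$. Let $C$ be a component of its tangent cone. It has the same dimension as $W$ and lies in $\{F_5=0\}$. It is invariant by $H_{F_5}$, the part of lowest degree of the field displayed above.

Suppose that $C\not\subset\{z=0\}$. Then $C\cap\{z=0\}$ is the cone over a proper invariant subset of $V$ of dimension $\dim W-2$. Hence $\dim W=2=r$, and $\alpha$ vanishes on $W$. Every line of $C$ is tangent to an arc of $W$ not contained in its singular locus. On such an arc the equation $\alpha=0$ gives $\ord z\ge2\ord(u,w)$. So $C\subset\{z=0\}$ after all.

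Therefore $C$ is the cone over $V$. It follows that $\dim W=2r-1$, that $W$ does not contain the $z$-axis, and that the projection $W\to G$ is finite and surjective. The mean value of $z$ over its fibers is a holomorphic function $\varphi$ on the normal germ $G$, with $\varphi(0)=0$ and $H_F\varphi=-\frac12F_6$. Let $\varphi_j\in\C[u,w]/(F_5)$ be the initial form of $\varphi$, of degree $j$. Since $H_F$ raises orders by at least three, $1\le j\le3$. If $j<3$ then $H_{F_5}\varphi_j=0$, and $\varphi_j$ cuts out an invariant divisor of $V$. If $j=3$ then $H_{F_5}\varphi_3=-\frac12F_6$. Both are excluded by our choices.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
None of the three rings is a division ring, so a simple module is the quotient by a non-zero left ideal and has dimension at most $2n-1$. By involutivity its dimension is at least $n$. It remains to construct, for each $1\le j\le n$, a simple module of dimension $n+j-1$.

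Consider first $\cD$. Let $P$ be an operator in $x_1,\ldots,x_j$ which generates a maximal left ideal in $j$ variables. We take $P=x_1$ if $j=1$, and use Theorem \ref{T:generic} otherwise. Let $M$ be the corresponding simple module, and put
\[
N=\cD/(\cD P+\cD x_{j+1}+\cdots+\cD x_n)=\C[\partial_{j+1},\ldots,\partial_n]\otimes_\C M .
\]
For $i>j$, multiplication by $-x_i$ is differentiation with respect to the variable $\partial_i$. So every non-zero submodule of $N$ meets $1\otimes M$, and $N$ is simple. Its characteristic variety is cut out by the symbol of $P$ and by $x_{j+1},\ldots,x_n$, and has dimension $n+j-1$. The same construction works for $\hD$. Applied to the operator of Theorem \ref{T:explicit}, it gives a simple module of dimension $n+1$ over any field of characteristic zero.

For $\cE$ we may work at the covector $dx_1$ over the origin. We use the following standard facts, see \cite{SKK} and \cite[Chapter II]{Sc}. If $I\subset J$ are left ideals of $\cE$ with $\gr I=\gr J$, then $I=J$. If $J$ is proper, then $\gr J$ defines a non-empty conic involutive germ. The support of the microlocalization of a coherent $\mathcal D$-module is its characteristic variety.

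Take $P=x_1$ if $j=1$. If $j\geq 2$, a polynomial change of coordinates identifies the chart $\xi_1\neq0$ of $\PP(T^*\C^j)$ with the contact space $\C^{2j-1}$. Let $P$ be a differential operator in $x_1,\ldots,x_j$ whose symbol $\sigma$ is the homogenization of the polynomial of Proposition \ref{P:micro}. Put
\[
I=\cE P+\cE\partial_{j+1}+\cdots+\cE\partial_n,\qquad \fp=(\sigma,\xi_{j+1},\ldots,\xi_n)\subset\gr\cE .
\]
The ideal $\fp$ is prime, and defines a germ $\Gamma$ of dimension $n+j-1$. The module $\cE/I$ is the microlocalization of an external product of $\mathcal D$-modules whose characteristic variety has germ $\Gamma$. So $I$ is proper.

A non-empty conic involutive germ contained in $\Gamma$ is invariant by the hamiltonian fields $\partial_{x_i}$ of the $\xi_i$, for $i>j$. It is therefore the product of the zero section of $T^*\C^{n-j}$ with a conic involutive germ contained in $\{\sigma=0\}$. By Proposition \ref{P:micro}, or trivially when $j=1$, it equals $\Gamma$. Hence every proper left ideal $J\supset I$ satisfies
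\[
\fp\subset\gr I\subset\gr J\subset\fp,
\]
and so $J=I$. Thus $\cE/I$ is simple, of dimension $n+j-1$. \qed

\begin{thebibliography}{99}

\bibitem{Be} G. Bellamy, \emph{Module structure of Weyl algebras}, arXiv:2510.19344.

\bibitem{BL} J. Bernstein and V. Lunts, \emph{On non-holonomic irreducible $D$-modules}, Invent. Math. \textbf{94} (1988), 223--243.

\bibitem{Bj} J.-E. Bj\"ork, \emph{Rings of differential operators}, North-Holland, 1979.

\bibitem{Ca} C. Camacho, \emph{Quadratic forms and holomorphic foliations on singular surfaces}, Math. Ann. \textbf{282} (1988), 177--184.

\bibitem{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. \textbf{115} (1982), 579--595.

\bibitem{Cn} J. Cano, \emph{On the series defined by differential equations, with an extension of the Puiseux polygon construction to these equations}, Analysis \textbf{13} (1993), 103--119.

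\bibitem{Co} S. C. Coutinho, \emph{Foliations of multiprojective spaces and a conjecture of Bernstein and Lunts}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2125--2142.

\bibitem{CP} S. C. Coutinho and J. V. Pereira, \emph{On the density of algebraic foliations without algebraic invariant sets}, J. Reine Angew. Math. \textbf{594} (2006), 117--135.

\bibitem{Ga} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem{Le} A. H. M. Levelt, \emph{Jordan decomposition for a class of singular differential operators}, Ark. Mat. \textbf{13} (1975), 1--27.

\bibitem{Lu} V. Lunts, \emph{Algebraic varieties preserved by generic flows}, Duke Math. J. \textbf{58} (1989), 531--554.

\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Pe} J. V. Pereira, \emph{The characteristic variety of a generic foliation}, J. Eur. Math. Soc. \textbf{14} (2012), 307--319; arXiv:0912.1779.

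\bibitem{SKK} M. Sato, T. Kawai and M. Kashiwara, \emph{Microfunctions and pseudo-differential equations}, Lecture Notes in Math. \textbf{287}, Springer, 1973, 265--529.

\bibitem{Sc} P. Schapira, \emph{Microdifferential systems in the complex domain}, Grundlehren Math. Wiss. \textbf{269}, Springer, 1985.

\bibitem{Se1} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem{Se2} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem{St} J. T. Stafford, \emph{Non-holonomic modules over Weyl algebras and enveloping algebras}, Invent. Math. \textbf{79} (1985), 619--638.

\end{thebibliography}

\end{document}
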